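\documentclass[leqno]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
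\newcommand{\Shpost}{\Sh^{\mathrm{post}}}
\newcommand{\Funlex}{\Fun^{\mathrm{lex}}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sv}[1]{\langle #1\rangle}

\title{\Large Proper descent without basechange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haine proved that Postnikov complete sheaves with coefficients in a compactly assembled $\infty$-category satisfy descent for proper surjections of locally compact Hausdorff spaces, and hyperdescent on compact Hausdorff spaces. We give an elementary proof that uses neither the Proper Basechange Theorem nor the Barr--Beck--Lurie Theorem. It computes the germs of sections of a descent datum directly, by means of the tube lemma and the sheaf axiom for two open sets. The same proof applies to every closed surjection of topological spaces with compact Hausdorff fibers, a class of maps for which basechange can fail.
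\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The aim of this note is to give a direct proof of the main theorem of Haine's paper \cite{Haine}. That theorem recovers the Postnikov complete sheaves on a locally compact Hausdorff space from those on any proper cover. It is the key step in Haine's comparison of sheaf cohomology with condensed cohomology.

The proof in \cite{Haine} rests on two substantial theorems of Lurie: nonabelian proper basechange, and the descent criterion derived from the $\infty$-categorical Barr--Beck Theorem. The statement, on the other hand, involves only pullbacks of sheaves.

\begin{question}
Can proper descent be deduced directly from the sheaf axiom and the compactness of the fibers?
\end{question}

\noindent We show that it can, in about two pages.

\subsection{The descent theorem}

Write $\Sh(T)$ for the $\infty$-category of sheaves of spaces on a topological space $T$, and $\Sh(T)_{\leq n}$ for its full subcategory of $n$-truncated objects. For a presentable $\infty$-category $\Ecal$, put
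\[
\Shpost(T):=\lim_n \Sh(T)_{\leq n}
\qquad\text{and}\qquad
\Shpost(T;\Ecal):=\Shpost(T)\otimes\Ecal ,
\]
where the limit is taken along the truncation functors. One calls $\Ecal$ \emph{compactly assembled} if it is a retract, through colimit-preserving functors, of a compactly generated $\infty$-category. Finally, $\Comp$ denotes the site of compact Hausdorff spaces, whose covers are the finite jointly surjective families.

\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:intro}
Let $\Ecal$ be a compactly assembled $\infty$-category.
\begin{enumerate}
\item[\textup{(1)}] Let $p\colon X\to Y$ be a proper surjection of locally compact Hausdorff spaces or, more generally, a closed continuous surjection with compact Hausdorff fibers. Then pullback to the \v{C}ech nerve of $p$ defines an equivalence
\[
\Shpost(Y;\Ecal)\xrightarrow{\ \sim\ }\lim_{[k]\in\Delta}\Shpost(\underbrace{X\times_Y\cdots\times_Y X}_{k+1};\Ecal).
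\]
\item[\textup{(2)}] The functor $\Shpost(-;\Ecal)\colon\Comp^{\op}\to\Cat$ is a hypersheaf.
\end{enumerate}
\end{theorem}

\noindent For locally compact Hausdorff spaces, this is \cite[Theorem 0.5]{Haine}.

\subsection{Germs of a descent datum}

The content of the theorem lies in the case of $n$-truncated sheaves. Let $G$ be an $n$-truncated descent datum for $p$. It has a well-defined stalk $G_y$ at each $y\in Y$. For an open $V\subset X$, write $G\sv{V}$ for the space of compatible sections of $G$ on the \v{C}ech nerve of $V\to Y$. Descent comes down to the assertion that
\[
\colim_{V\supset K} G\sv{V}\longrightarrow G_y
\]
is an equivalence when $K$ is the fiber $p^{-1}(y)$.

We prove this for \emph{every} nonempty compact subset $K$ of the fiber. When $K$ is a point, it follows from the formula for a stalk. To pass from subsets $A$ and $B$ to $A\cup B$, we use a Mayer--Vietoris square. For \v{C}ech nerves, the fourth corner of this square is the product $A\times B$, rather than the intersection. The product is again a nonempty compact subset of a fiber, so an induction on $n$ finishes the argument.

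\subsection{The comparison with earlier proofs}

The deduction of proper descent from proper basechange goes back to Deligne and Saint-Donat \cite{SGA4}. For truncated sheaves of spaces, Haine \cite[\S2.1]{Haine} combines four ingredients:
\begin{enumerate}
\item[(a)] the Nonabelian Proper Basechange Theorem \cite[Corollary 7.3.1.18]{HTT};
\item[(b)] the comonadic descent criterion \cite[Corollary 4.7.5.3]{HA};
\item[(c)] the fact that stalks detect equivalences of truncated sheaves;
\item[(d)] the fact that totalizations of uniformly truncated objects are finite limits.
\end{enumerate}
Clausen's account \cite[\S4]{Clausen} takes the same route. Lurie's proof of (a) passes through closed immersions and products of $\infty$-topoi, and through the theory of sheaves on compact subsets. Martini and Wolf \cite{MW} give another proof, valid for all separated proper maps, using internal higher category theory. For recent variants of the descent theorem under finite-dimensionality hypotheses, see Aoki \cite[\S6]{Aoki} and He \cite{He}.

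We keep only the elementary facts (c) and (d). Ingredients (a) and (b) are neither cited nor reproved. No comonad appears, and we never compare sections over a fiber with sections over its neighborhoods. That comparison is false in the generality in which our argument runs (Remark~\ref{rmk:basechange}).

Several of the ideas we use are older. The description of descent data by sieves is due to Giraud \cite{Giraud}. Patching germs along finitely many closed pieces is the classical way to extend a section from a compact subset; compare \cite[Chapter II, \S3.3]{Godement} and \cite[\S7.3.4]{HTT}. Induction on the truncation level by means of path spaces is also standard. For sheaves of sets, descent along proper surjections is known without separation hypotheses; see Moerdijk and Vermeulen \cite{MV}. The formal passage from truncated sheaves to Theorem~\ref{thm:intro} is Haine's; see \cite[\S2.1]{Haine} and \cite[Lemma 2.15]{HaineBC}. Our contribution is the argument of \S\ref{sec:descent}, which applies the patching to the descent datum itself.

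\subsection{Linear overview}

Section~\ref{sec:background} recalls facts (c) and (d) and fixes notation for descent data. Section~\ref{sec:descent} proves descent for truncated sheaves. Section~\ref{sec:coefficients} passes to Postnikov completions, introduces coefficients, and deduces hyperdescent.

\section{Background}\label{sec:background}

The material in this section is standard. Throughout, $\Cat$ is formed in a universe large enough to contain the $\infty$-categories and limits under discussion.

\subsection{Truncated sheaves}

\begin{recollection}[stalks]\label{rec:stalks}
The pullback of $F\in\Sh(T)$ to a point $x\in T$ is the stalk $\colim_{V\ni x}F(V)$. A map of $n$-truncated sheaves that is an equivalence on every stalk is an equivalence; see \cite[Lemma A.3.9]{HA} and \cite[Lemma 6.5.2.9]{HTT}.
\end{recollection}

\begin{recollection}[totalizations]\label{rec:tot}
Filtered colimits of spaces commute with finite limits. For fixed $n$, they therefore commute with totalizations of cosimplicial $n$-truncated spaces $Z^\bullet$. Indeed, degeneracies can be ignored in forming $\Tot Z^\bullet$ \cite[Lemma 6.5.3.7]{HTT}. So $\Tot Z^\bullet$ is the limit of a tower that starts with $Z^0$ and whose $m$-th map is a pullback of the diagonal $Z^m\to\Map(S^{m-1},Z^m)$. This diagonal is an equivalence for $m\geq n+2$.
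\end{recollection}

\subsection{Sieves and descent data}

\begin{notation}
Fix a continuous map $p\colon X\to Y$. Choose an infinite cardinal $\kappa\geq|X|,|Y|$, and let $\Ccal$ be the essentially small category of topological spaces over $Y$ of cardinality at most $\kappa$. It is closed under finite products and passage to subspaces.

We regard $\Ccal$ as a full subcategory of the $\infty$-category $\PSh(\Ccal)$ of presheaves of spaces. The terminal presheaf is $Y$. We write $\times_Y$ for the product in $\PSh(\Ccal)$, and $M^k$ for the $k$-th power of $M$ \emph{with respect to this product}. Thus $X^{\bullet+1}$ is the \v{C}ech nerve of $p$.
\end{notation}

\begin{notation}
For $M\in\PSh(\Ccal)$, put
\[
\Sh(M):=\lim_{T\to M,\ T\in\Ccal}\Sh(T).
\]
An object $G$ is a family of sheaves $G|_T$ compatible with pullback. Colimits and finite limits are computed componentwise, since pullback functors preserve them. Let $\Sh(M)_{\leq n}$ be the full subcategory of families of $n$-truncated sheaves. Both $\Sh(-)$ and $\Sh(-)_{\leq n}$ carry colimits of presheaves to limits, by the universal property of $\PSh(\Ccal)$ \cite[Theorem 5.1.5.6]{HTT}.

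For $G\in\Sh(M)$ and a map $N\to M$, write
\[
G(N):=\Map_{\Sh(N)}(1,G|_N)
\]
for the space of sections over $N$. This construction preserves finite limits in $G$. It carries colimits in $N$ to limits, because mapping spaces in a limit of $\infty$-categories are limits of mapping spaces.
\end{notation}

\begin{definition}
The \emph{sieve generated by} $M\in\PSh(\Ccal)$ is the subobject $\sv{M}\subset Y$ whose value at $T$ is a point if $M(T)$ is nonempty, and is empty otherwise. We abbreviate $G(\sv{M})$ to $G\sv{M}$.
\end{definition}

Sieves form a poset, so all diagrams of sieves commute. Evaluating at each $T\in\Ccal$ verifies the formulas
\begin{align}
\sv{M}&\simeq\colim_{[k]\in\Delta^{\op}}M^{k+1},\label{eq:cech}\\
\sv{M}\cup\sv{N}&\simeq\sv{M}\sqcup_{\sv{M\times_Y N}}\sv{N}.\label{eq:union}
\end{align}
The first says that the \v{C}ech nerve of a nonempty space has contractible realization. The second holds because $\sv{M}\cap\sv{N}=\sv{M\times_Y N}$.

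\begin{observation}\label{obs:data}
Let $T\in\Ccal$. By \eqref{eq:cech}, we have
\[
\Sh(\sv{T})_{\leq n}\simeq\lim_{[k]\in\Delta}\Sh(T^{k+1})_{\leq n},
\]
the $\infty$-category of $n$-truncated descent data for $T\to Y$. Likewise, for such a datum $G$ and a map $M\to T$, we have $G\sv{M}\simeq\Tot G(M^{\bullet+1})$.

If $y\in Y$ is in the image of $T$, then $\{y\}=\sv{\{y\}}\subset\sv{T}$, and we put $G_y:=G(\{y\})$. A point of $T^{k+1}$ lying over $y$ is isomorphic to $\{y\}$ in $\Ccal$. Hence $G_y$ is the stalk of $G|_{T^{k+1}}$ at every such point.
\end{observation}

\section{Proper descent for truncated sheaves}\label{sec:descent}

In \S\ref{subsec:MV} we explain how to glue sections of a descent datum. In \S\ref{subsec:germs} we compute their germs along compact subsets of a fiber, and in \S\ref{subsec:descent} we deduce descent.

\subsection{Mayer--Vietoris for descent data}\label{subsec:MV}

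\begin{lemma}\label{lem:MV}
Let $T\in\Ccal$, let $G\in\Sh(\sv{T})$, and let $V,W\subset T$ be open. Then restriction defines an equivalence
\[
G\sv{V\cup W}\xrightarrow{\ \sim\ }G\sv{V}\times_{G\sv{V\times_Y W}}G\sv{W}.
\]
\end{lemma}

\begin{proof}
Let $Z:=V\cup W\in\Ccal$, and let $M:=V\sqcup_{V\cap W}W$ be the pushout in $\PSh(\Ccal)$. Then $\sv{M}=\sv{V}\cup\sv{W}$. By \eqref{eq:union}, we have to show that $G\sv{Z}\to G\sv{M}$ is an equivalence.

For every presheaf $N$, the map
\[
G(Z\times_Y N)\longrightarrow G(M\times_Y N)
\]
is an equivalence. When $N\in\Ccal$, this is the sheaf axiom for the cover of $Z\times_Y N$ by the two open sets $V\times_Y N$ and $W\times_Y N$. The general case follows because both sides carry colimits in $N$ to limits. Replacing one factor at a time, we see that $G(Z^{k+1})\to G(M^{k+1})$ is an equivalence for every $k$. Now totalize.
\end{proof}

\subsection{Germs along compact subsets of a fiber}\label{subsec:germs}

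In this subsection, we fix $y\in Y$ and write $T_y$ for the fiber of $T\in\Ccal$ over $y$.

\begin{definition}
Let $T\in\Ccal$ and $G\in\Sh(\sv{T})$. For a nonempty subset $A\subset T_y$, put
\[
\Germ_A(G):=\colim_{V\supset A}G\sv{V},
\]
the filtered colimit over the open neighborhoods of $A$ in $T$. The inclusions $\{y\}\subset\sv{V}$ induce an \emph{evaluation map}
\[
\ev_A\colon\Germ_A(G)\longrightarrow G_y .
\]
\end{definition}

The source and target of $\ev_A$ preserve finite limits in $G$. Neither changes if $T$ is replaced by an open neighborhood of $A$.

\begin{lemma}[points]\label{lem:point}
If $G\in\Sh(\sv{T})_{\leq n}$ and $x\in T_y$, then $\ev_{\{x\}}$ is an equivalence.
\end{lemma}

\begin{proof}
As $V$ runs through the open neighborhoods of $x$, the sets $V^{k+1}$ form a neighborhood basis of $(x,\dots,x)$ in $T^{k+1}$. Recollections~\ref{rec:tot} and~\ref{rec:stalks} therefore exhibit $\ev_{\{x\}}$ as the composite of equivalences
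\[
\colim_{V\ni x}\Tot G(V^{\bullet+1})
\xrightarrow{\ \sim\ }\Tot\colim_{V\ni x}G(V^{\bullet+1})
\xrightarrow{\ \sim\ }\Tot G(\{x\}^{\bullet+1})\simeq G_y .\qedhere
\]
\end{proof}

Since $\sv{T\times_Y T}=\sv{T}$, a descent datum for $T$ is also one for $T\times_Y T$. So for nonempty $A,B\subset T_y$, we can take its germs along $A\times B\subset(T\times_Y T)_y$.

\begin{lemma}[unions]\label{lem:union}
Let $G\in\Sh(\sv{T})$, and let $A,B\subset T_y$ be nonempty and compact. Then restriction defines an equivalence
\[
\Germ_{A\cup B}(G)\xrightarrow{\ \sim\ }\Germ_A(G)\times_{\Germ_{A\times B}(G)}\Germ_B(G),
\]
and all of the restriction maps commute with evaluation.
\end{lemma}

\begin{proof}
Take the filtered colimit of Lemma~\ref{lem:MV} over all pairs of open sets $V\supset A$ and $W\supset B$. Every open neighborhood of $A\cup B$ has the form $V\cup W$. By the tube lemma \cite[Chapter 5, Theorem 12]{Kelley}, every neighborhood of $A\times B$ in the topological product $T\times T$ contains some $V\times W$. Hence the sets $V\times_Y W$ are cofinal among the neighborhoods of $A\times B$ in the subspace $T\times_Y T$. This identifies the four colimits. The last claim holds because all of the sieves involved contain $\{y\}$.
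\end{proof}

\begin{proposition}\label{prop:germs}
Let $T\in\Ccal$, let $K\subset T_y$ be a nonempty compact Hausdorff subspace, and let $G\in\Sh(\sv{T})_{\leq n}$. Then $\ev_K\colon\Germ_K(G)\to G_y$ is an equivalence.
\end{proposition}

\begin{proof}
We use induction on $n\geq-2$, treating all triples $(T,K,G)$ at once. For $n=-2$, both sides are contractible. Let $n\geq-1$.

\emph{The map $\ev_K$ is an equivalence on path spaces.} Take two points of $\Germ_K(G)$. After shrinking $T$ around $K$, we can represent them by morphisms $s,t\colon 1\to G$ in $\Sh(\sv{T})$. Their pullback $P:=1\times_G 1$ is $(n-1)$-truncated. By left exactness, the map that $\ev_K$ induces on paths from $s$ to $t$ is the evaluation map $\Germ_K(P)\to P_y$. This is an equivalence by induction.

\emph{The map $\ev_K$ is surjective on components.} Fix $g\in\pi_0G_y$. Call a nonempty closed subset $A\subset K$ \emph{good} if $g$ lies in the image of $\pi_0(\ev_A)$.

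Every $x\in K$ has a good neighborhood in $K$. Indeed, by Lemma~\ref{lem:point}, the class $g$ lifts to $G\sv{V}$ for some open $V\ni x$. Since $K$ is compact Hausdorff, $V\cap K$ contains a closed neighborhood of $x$ in $K$, and this neighborhood is good.

The union of two good sets $A$ and $B$ is good. To see this, choose lifts of $g$ to $\Germ_A(G)$ and $\Germ_B(G)$. Their images in $\Germ_{A\times B}(G)$ both evaluate to $g$. By the first half of the proof, applied to the triple $(T\times_Y T,\,A\times B,\,G)$, these images are joined by a path. Lemma~\ref{lem:union} now gives a lift of $g$ to $\Germ_{A\cup B}(G)$.

By compactness, $K$ is a finite union of good sets. Hence $K$ is good.
\end{proof}

\subsection{Descent}\label{subsec:descent}

\begin{theorem}\label{thm:truncated}
Let $p\colon X\to Y$ be a closed continuous surjection with compact Hausdorff fibers. For every $n\geq0$, the restriction functor
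\[
L\colon\Sh(Y)_{\leq n}\longrightarrow\Sh(\sv{X})_{\leq n}\simeq\lim_{[k]\in\Delta}\Sh(X^{k+1})_{\leq n}
\]
is an equivalence.
\end{theorem}

\begin{proof}
Since $p$ is surjective, $G_y$ is defined for every $y\in Y$ and every descent datum $G$. By Recollection~\ref{rec:stalks} and Observation~\ref{obs:data}, the functors $(-)_y$ jointly detect equivalences in both the source and the target of $L$. As $(LF)_y=F_y$, the functor $L$ is conservative.

The functor $L$ preserves colimits, so it has a right adjoint $R$. Identify an open set $U\subset Y$ with the sheaf it represents. Its pullback to $X^{k+1}$ is represented by $(p^{-1}U)^{k+1}$, so
\[
(RG)(U)\simeq\Map(LU,G)\simeq\Tot G\bigl((p^{-1}U)^{\bullet+1}\bigr)\simeq G\sv{p^{-1}U}.
\]
The first equivalence sends $U\to RG$ to the composite $LU\to LRG\to G$. Restricting this composite to $\{y\}$ identifies the stalk of the counit with the evaluation map
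\[
(LRG)_y\simeq\colim_{U\ni y}G\sv{p^{-1}U}\longrightarrow G_y .
\]

Since $p$ is closed, every open $V\supset X_y$ contains the preimage of an open neighborhood of $y$, namely $Y\smallsetminus p(X\smallsetminus V)$. The displayed map is thus $\ev_{X_y}$, which is an equivalence by Proposition~\ref{prop:germs}. So the counit is an equivalence. By the triangle identity, $L$ carries the unit to an equivalence. As $L$ is conservative, the unit is an equivalence too.
\end{proof}

\begin{remark}\label{rmk:basechange}
Basechange can fail under the hypotheses of Theorem~\ref{thm:truncated}. Let $X$ be the line with two origins. The projection $p\colon X\to\mathbf{R}$ is a closed surjection with finite discrete fibers. Let $F$ be the constant sheaf on $X$ with value a two-element set. Preimages of open intervals are connected, so $(p_*F)_0$ has two elements. However, $F$ has four sections over the fiber $p^{-1}(0)$.
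\end{remark}

\section{Postnikov completion and coefficients}\label{sec:coefficients}

The remaining steps are formal. They follow \cite[\S2.1]{Haine} and \cite[Lemma 2.15]{HaineBC}, and we include the proofs for completeness.

\subsection{Limit diagrams}

\begin{recollection}\label{rec:post}
Pullback of sheaves commutes with truncation \cite[Proposition 5.5.6.28]{HTT}, so the formula $\Shpost(T)=\lim_n\Sh(T)_{\leq n}$ is functorial in $T$. The $\infty$-categories $\Shpost(T)$ are $\infty$-topoi, and the pullback functors between them are left exact left adjoints \cite[Theorem A.7.2.4 and Corollary A.7.2.6]{SAG}.
\end{recollection}

\begin{lemma}\label{lem:formal}
Let $\mathcal{I}$ be an $\infty$-category and $T_\bullet\colon\mathcal{I}^{\triangleright}\to\Top$ a cocone of topological spaces. Suppose that $\Sh(T_\bullet)_{\leq n}$ is a limit diagram for every $n\geq 0$. Then $\Shpost(T_\bullet;\Ecal)$ is a limit diagram for every compactly assembled $\Ecal$.
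\end{lemma}

\begin{proof}
Limits commute with limits, so $\Shpost(T_\bullet)$ is a limit diagram. A retract of a limit diagram is a limit diagram, so we may assume that $\Ecal$ is compactly generated. Then $\Ecal$ is the localization of $\PSh(\Acal)$ spanned by the left exact presheaves, where $\Acal\subset\Ecal$ is the full subcategory of compact objects.

For presentable $\Xcal$, consider the induced functor
\[
\Fun(\Acal^{\op},\Xcal)\simeq\Xcal\otimes\PSh(\Acal)\longrightarrow\Xcal\otimes\Ecal ,
\]
which is natural with respect to left adjoints in $\Xcal$. The tensor product $\Xcal\otimes\Ecal$ is the $\infty$-category of limit-preserving functors $\Xcal^{\op}\to\Ecal$ \cite[Proposition 4.8.1.17]{HA}. So the displayed functor is a localization whose local objects are those $F$ for which $\Map(U,F(-))$ is left exact for all $U\in\Xcal$. It therefore restricts to an equivalence
\[
\Funlex(\Acal^{\op},\Xcal)\xrightarrow{\ \sim\ }\Xcal\otimes\Ecal ,
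\]
natural with respect to \emph{left exact} left adjoints.

By Recollection~\ref{rec:post}, we obtain $\Shpost(T_\bullet;\Ecal)\simeq\Funlex(\Acal^{\op},\Shpost(T_\bullet))$. This is a limit diagram. Indeed, $\Fun(\Acal^{\op},-)$ preserves limits, and a functor into a limit formed along left exact functors is left exact if and only if its components are.
\end{proof}

\subsection{Descent and hyperdescent}

\begin{recollection}\label{rec:hyper}
A functor $F\colon\Comp^{\op}\to\Cat$ is a sheaf if and only if it carries finite disjoint unions to products and satisfies descent for \v{C}ech nerves of surjections \cite[Proposition A.3.3.1]{SAG}. It is a \emph{hypersheaf} if $\Map(\mathcal{J},F(-))$ is a hypercomplete sheaf of spaces for every $\infty$-category $\mathcal{J}$.

Hypersheafification is left exact and colimits of presheaves are universal. So the maps it inverts are generated under colimits by those with representable target. Thus $F$ is a hypersheaf if and only if
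\[
F(K)\longrightarrow\lim_{T\to M,\ T\in\Comp}F(T)
\]
is an equivalence for every $K\in\Comp$ and every map of presheaves $M\to K$ inverted by hypersheafification. In particular, being a hypersheaf means carrying a certain class of cocones in $\Comp$ to limit diagrams.
\end{recollection}

\begin{corollary}\label{cor:main}
Let $\Ecal$ be a compactly assembled $\infty$-category.
\begin{enumerate}
\item[\textup{(1)}] The functor $\Shpost(-;\Ecal)$ satisfies descent for closed continuous surjections with compact Hausdorff fibers. In particular, it satisfies descent for proper surjections of locally compact Hausdorff spaces.
\item[\textup{(2)}] Its restriction to $\Comp$ is a hypersheaf.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:truncated} and Lemma~\ref{lem:formal} to the augmented \v{C}ech nerve. A proper map of locally compact Hausdorff spaces is closed and has compact Hausdorff fibers.

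For (2), note that $\Sh(-)_{\leq n}$ carries finite disjoint unions to products. By Theorem~\ref{thm:truncated}, it is therefore a sheaf on $\Comp$. Its values have $n$-truncated mapping spaces, so each sheaf $\Map(\mathcal{J},\Sh(-)_{\leq n})$ is $(n+1)$-truncated. Truncated sheaves are hypercomplete \cite[Lemma 6.5.2.9]{HTT}, so $\Sh(-)_{\leq n}$ is a hypersheaf for every $n$. Now apply Lemma~\ref{lem:formal} to the cocones of Recollection~\ref{rec:hyper}.
\end{proof}

\end{document}
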